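\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D_\ve}
\newcommand{\cT}{\mathcal T_\ve}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\hm}{{\hat\mu_\ve}}
\newcommand{\uin}{u_{\rm in}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Multiscale analysis of nutrient uptake by sparse root hairs:\\
Non-monotone kinetics, hysteresis and optimal error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffusion of a nutrient around root hairs of spacing $\ve$ and radius $\ve a_\ve$, where $\ve^2\ln(1/a_\ve)\to\lambda$. King, K\"ory and Ptashnyk derived a macroscopic equation for this problem when the uptake law $\kappa g$ is non-decreasing. We remove the monotonicity assumption and show that every limit satisfies a differential inclusion and a conservation law along the hairs. For $g\ge0$, a sink term depending only on the concentration describes the limit for all initial data if and only if $h\mapsto h+\kappa\lambda g(h)$ is non-decreasing. Beyond this threshold the limit shows hysteresis and obeys a Maxwell rule along the hairs. Strictly below it, and for $\ve^2\ln(1/a_\ve)=\lambda$, we prove an error estimate of order $\ve$, which improves to $\ve^2$ for smooth $g$ when the periodicity cells tile a rectangular root surface. Both orders are optimal.
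\end{abstract}

\section{Introduction}

Root hairs enlarge the absorbing surface of a root, but they are too numerous and too thin to be resolved in a model of the whole root. One therefore looks for a sink term that reproduces their joint effect. For hairs whose radius is comparable to their spacing, such terms were derived in \cite{Leitner,Ptashnyk}. King, K\"ory and Ptashnyk \cite{KKP} treated sparse hairs, of spacing $\ve$ and radius $\ve a_\ve\ll\ve$. For a non-decreasing uptake law $g$ and $\ve^2\ln(1/a_\ve)=\lambda$, they proved \cite[Theorems 4.4 and 4.5]{KKP} that the concentration converges to the solution of
\begin{equation}\label{intro}
\partial_tu_0=\Delta u_0-2\pi\kappa\,g(h)\chi_{\Omega_L},\qquad F(h):=h+\kappa\lambda\,g(h)=u_0 .
\end{equation}
Here $\Omega_L$ is the hair zone, $\kappa$ is the uptake rate, and the diffusivity is scaled to one. For $\ve\ln(1/a_\ve)$ constant they obtained \eqref{intro} with $\lambda=0$. They prove no rate of convergence. In the first scaling their proof depends on the monotonicity of $g$, which excludes kinetics with substrate inhibition, such as $g(\eta)=\eta/(1+\eta)^2$.

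In this work we ask whether \eqref{intro} survives without monotonicity, and how accurate it is. For general $g$ and every scaling with $\ve^2\ln(1/a_\ve)\to\lambda$, we show that the limiting sink lies between the values given by the largest and the smallest root of $F(h)=u_0$, and that it satisfies a conservation law in the direction of the hairs (Theorem~\ref{th:limit}). This leads to our main result, Theorem~\ref{th:threshold}: for $g\ge0$, \emph{the sink is a function of $u_0$, the same for all initial data, if and only if $F$ is non-decreasing}. For the kinetics above this means $\kappa\lambda\le27$. When $F$ is S-shaped, the hairs stay on the upper branch of $F^{-1}$ until the concentration reaches the fold. Once it is below the fold at one point of a hair, the lower branch holds along that hair as far as the Maxwell level (Theorem~\ref{th:S}). When $F'>0$, which covers every $g$ allowed in \cite{KKP}, we prove error estimates of first and second order and show that they are optimal (Theorems~\ref{th:first} and~\ref{th:second}, Proposition~\ref{pr:sharp}). The second order was predicted by the formal expansion in \cite[Section 3.2.2]{KKP}.

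In place of a variational inequality, we describe the concentration on the hairs by a Young measure and locate its support with truncated test functions. The conservation law comes from sliding the solution along the hairs. We can pass to the limit in it because the axial derivative converges strongly, although the gradient does not. The logarithmic correctors go back to Cioranescu and Murat \cite{CM}. Young measures have been used for non-monotone relations in other singular limits, see \cite{Plotnikov,PS}.

Implicit sink terms as in \eqref{intro} were obtained for monotone elliptic problems in \cite{Kaizu,JNS}, for thin tubes in \cite{GLPSZ}, and for maximal monotone graphs in \cite{DGPS}; see also the monograph \cite{DGS}. Rates for linear elliptic problems are given in \cite{KM,KP,CCZ}. Borisov \cite{Borisov} allows nonlinear Robin conditions that lead to a linear limit and whose failure of monotonicity is asymptotically negligible. His rate $\ve$ is sharp in $H^1$, and he leaves open its sharpness in $L^2$. Memory in the limit has been produced by dynamic boundary conditions \cite{DGSZ} and by boundary fluxes that oscillate rapidly in the unknown \cite{FH}. Here it is produced by a fixed, instantaneous uptake law. We know of no earlier determination of the threshold for critically small perforations.

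Section~\ref{s:form} states the microscopic problem, and Section~\ref{s:formal} introduces the macroscopic one. The passage to the limit is carried out in Section~\ref{s:rig}. Section~\ref{s:hyst} treats the threshold and the selection of branches, and Section~\ref{s:err} the error estimates. Section~\ref{s:disc} describes what remains open.

\section{Formulation of the problem}\label{s:form}

We use the model of \cite{KKP}. Let $G\subset\mathbb R^2$ be a bounded Lipschitz domain, $0<L<M$ and $T>0$. Write $x=(\hat x,x_3)$ and
\[
\Omega=G\times(0,M),\qquad \Omega_L=G\times(0,L),\qquad Q=(0,T)\times\Omega_L .
\]
With $Y=(-1/2,1/2)^2$, the \emph{cells} are the squares $Y_\xi=\ve(Y+\xi)$, $\xi\in\mathbb Z^2$, that are contained in $G$. Their union is $G_\ve$. Let $\cD$ be the union of the closed discs of radius $r=\ve a_\ve$ about their centres. The soil and the lateral surfaces of the hairs are
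\[
\Omega^\ve=\Omega\setminus(\cD\times(0,L]),\qquad \Gamma^\ve=\partial\cD\times(0,L).
\]
The concentration satisfies
\begin{equation}\label{micro}
\begin{aligned}
&\partial_tu_\ve=\Delta u_\ve\ \text{ in }\Omega^\ve, && u_\ve(0)=\uin,\\
&\nabla u_\ve\cdot\mathbf n=-\frac{\kappa\ve^2}{r}\,g(u_\ve)\ \text{ on }\Gamma^\ve,\qquad
&&\nabla u_\ve\cdot\mathbf n=-\beta u_\ve\ \text{ on }\{x_3=0\},
\end{aligned}
\end{equation}
with zero flux on the rest of $\partial\Omega^\ve$. Here $\kappa>0$, $\beta\ge0$, and $\mathbf n$ is the outer normal. A diffusivity $D_u\ne1$ is removed by rescaling time, which replaces $\kappa,\beta$ by $\kappa/D_u,\beta/D_u$. Throughout we assume
\begin{equation}\label{hyp}
\begin{gathered}
g\in C^1([0,\infty)),\quad g(0)\le0,\quad g_-:=\sup(-g)<\infty,\qquad
\uin\in H^1(\Omega),\quad 0\le\uin\le u_{\max},\\
a_\ve\to0,\qquad \lambda_\ve:=\ve^2\ln(1/a_\ve)\to\lambda\in[0,\infty).
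\end{gathered}
\end{equation}
This includes all kinetics and both scalings of \cite[Theorem 4.5]{KKP}.

Let $\hm$ be arc length on $\partial\cD$ multiplied by $\ve^2/(2\pi r)$, so that each circle has mass $\ve^2$. The measures $\mu_\ve=\hm\otimes dx_3$ on $\Gamma^\ve$ converge weakly to Lebesgue measure on $\Omega_L$. We write $\|\cdot\|_\hm$ and $\|\cdot\|_{\mu_\ve}$ for the corresponding $L^2$ norms. An unlabelled norm is the Lebesgue $L^2$ norm on the domain of the function. Put
\[
(v,\zeta)_\ve=\int_{\Omega^\ve}v\zeta\,dx,\qquad
\cA_\ve(v,\zeta)=\int_{\Omega^\ve}\nabla v\cdot\nabla\zeta\,dx+\beta\int_{G\setminus\cD}(v\zeta)(\hat x,0)\,d\hat x ,
\]
and let $(\cdot,\cdot)$ and $\cA$ be the same forms on the unperforated domain $\Omega$.

\begin{definition}
A weak solution of \eqref{micro} is a bounded non-negative $u_\ve\in H^1((0,T)\times\Omega^\ve)$ with $u_\ve(0)=\uin$ such that, for a.e.\ $t$,
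\begin{equation}\label{weak}
(\partial_tu_\ve,\zeta)_\ve+\cA_\ve(u_\ve,\zeta)+2\pi\kappa\int g(u_\ve)\zeta\,d\mu_\ve=0\qquad\text{for all }\zeta\in H^1(\Omega^\ve).
\end{equation}
\end{definition}

Equation \eqref{weak} is the $L^2$ gradient flow of
\[
E_\ve(v)=\tfrac12\cA_\ve(v,v)+2\pi\kappa\int\cG(v)\,d\mu_\ve,\qquad \cG(\eta)=\int_0^\eta g .
\]
If $g$ is Lipschitz on $\mathbb R$ and $\ve$ is fixed, the trace inequality shows that $E_\ve+C_\ve\|\cdot\|^2$ is convex for some $C_\ve$. The flow then has a unique solution, and $E_\ve(u_\ve(t))+\int_0^t\|\partial_tu_\ve\|^2=E_\ve(\uin)$, see \cite{Brezis}. Testing with the positive part of a difference gives the comparison principle. Lemma~\ref{l:apriori} reduces \eqref{hyp} to this case.

\section{Formal derivation of the macroscopic problem}\label{s:formal}

Let $\rho$ be the distance from $\hat x$ to the nearest centre of a cell. The inner expansion of \cite{KKP} is $h+\kappa g(h)\ve^2\ln(\rho/r)$, where $h$ is the concentration on the hair. Matching it with the outer value $u_0$ at $\rho\sim\ve$ suggests
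\[
F(h)=u_0,\qquad F(\eta)=\eta+\sigma g(\eta),\qquad\sigma=\kappa\lambda .
\]
We use this calculation only as motivation. Since $F(0)\le0$ and $F(\eta)\to\infty$, the equation $F(\eta)=s$ has a smallest root $h^-(s)\ge0$ and a largest root $h^+(s)$ for each $s\ge0$. Both are non-decreasing in $s$, and
\begin{equation}\label{sign}
F<s\ \text{ on }[0,h^-(s)),\qquad F>s\ \text{ on }(h^+(s),\infty).
\end{equation}
For $\sigma>0$ the roots are the critical points in $\eta$ of
\[
\cE(s,\eta)=\cG(\eta)+\frac{(s-\eta)^2}{2\sigma}.
\]

Matching does not say which root is taken. We therefore write the macroscopic problem with an unspecified sink $q\in L^\infty(Q)$:
\begin{equation}\label{macro}
(\partial_tu_0,\zeta)+\cA(u_0,\zeta)+2\pi\kappa\int_{\Omega_L}q\zeta\,dx=0\quad\text{for all }\zeta\in H^1(\Omega),\qquad u_0(0)=\uin .
\end{equation}
Let $\phi_j$, $j\ge0$, be the orthonormal eigenfunctions of $-d^2/dx_3^2$ with $\phi'(0)=\beta\phi(0)$ and $\phi'(M)=0$. Explicitly, $\phi_j=c_j\cos k_j(M-x_3)$, with $c_j$ bounded and $j\pi\le k_jM<(j+\frac12)\pi$. Expanding $u_0$ in products of the $\phi_j$ with the Neumann eigenfunctions of $G$ gives
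\begin{equation}\label{reg}
\|u_0\|_{C([0,T];H^1(\Omega))}+\|\partial_tu_0\|+\|\Delta_{\hat x}u_0\|+\|\nabla_{\hat x}\partial_3u_0\|\le C(\|\uin\|_{H^1(\Omega)}+\|q\|),
\end{equation}
where $\Delta_{\hat x}$ is the Neumann Laplacian of $G$. By interior $L^p$ estimates \cite{LSU}, $u_0$ and $\nabla u_0$ are continuous in $Q$, and $\nabla^2u_0\in L^2_{\rm loc}(Q)$.

\section{Rigorous derivation of macroscopic equations}\label{s:rig}

From now on $\ve$ is small, in particular $a_\ve\le1/8$, and constants $C,c>0$ do not depend on $\ve$. Set
\[
R=\frac\ve4,\qquad W=\ve^2\ln^+\frac{R}{\max\{\rho,r\}},\qquad \ell=\ve^2\ln\frac Rr=\lambda_\ve-\ve^2\ln4 .
\]
Let $\bar v$ be the average of $v$ over each cell at fixed $t$ and $x_3$, with $\bar v=0$ outside $G_\ve$. For $0<s\le R$, let $v^{(s)}$ be the function on $\partial\cD$ obtained by transporting the trace of $v$ on $\{\rho=s\}$ radially, and put $v^*=v^{(R)}$. If $f$ is constant on each cell, direct integration gives
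\begin{equation}\label{W}
\|fW\|_{L^2(G)}\le C\ve^2\|f\|_{L^2(G)},\qquad \|f\nabla W\|_{L^2(G)}\le C\|f\|_{L^2(G)} .
\end{equation}
The first lemma concerns a cross-section. We shall also use it integrated in $x_3$ and $t$.

\begin{lemma}\label{l:trace}
For $v\in H^1(G\setminus\cD)$ and $r\le s\le R$,
\begin{align}
\|v^{(s)}\|_\hm&\le C\ve\,(s^{-1}\|v\|+\|\nabla v\|),\label{t1}\\
2\pi\|v-v^*\|_\hm^2&\le\ell\,\|\nabla v\|^2,\label{t2}\\
\int\nabla W\cdot\nabla v\,d\hat x&=2\pi\int(v-v^*)\,d\hm\quad\text{on each cell}.\label{t3}
\end{align}
In particular $\|v\|_\hm\le C\|v\|_{H^1}$. For $v\in H^1(G)$,
\begin{align}
\|v^*-\bar v\|_\hm+\|v-\bar v\|_{L^2(G_\ve)}&\le C\ve\|\nabla v\|,\label{t4}\\
\|v\|_{L^2(\cD)}&\le Ca_\ve\|v\|_{H^1(G)}.\label{t5}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{t1} is the rescaled trace inequality on the annuli $s<\rho<2s$. Estimate \eqref{t4} combines the trace and Poincar\'e inequalities on a cell. Identity \eqref{t3} follows from $\rho\,\partial_\rho W=-\ve^2$ for $r<\rho<R$. Along each ray,
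\[
|v^{(s)}-v^*|^2\le\ln(R/s)\int_s^R|\partial_\rho v|^2\rho\,d\rho .
\]
Hence $2\pi\|v^{(s)}-v^*\|_\hm^2\le\ve^2\ln(R/s)\|\nabla v\|^2$, and $s=r$ gives \eqref{t2}. If $v\in H^1(G)$ this also holds for $s<r$, so
\[
\|v\|^2_{L^2(\cD)}=\frac{2\pi}{\ve^2}\int_0^r\|v^{(s)}\|_\hm^2\,s\,ds\le Ca_\ve^2\big(\|v^*\|_\hm^2+(\ell+\ve^2)\|\nabla v\|^2\big).\qedhere
\]
\end{proof}

To avoid a mismatch at the tips, we extend functions across the tubes $\cT=\cD\times(0,M)$ of full height.

\begin{lemma}[Extension]\label{l:ext}
There are linear maps $P_\ve:H^1(\Omega^\ve)\to H^1(\Omega)$, uniformly bounded for both the $L^2$ and the $H^1$ norms, with $P_\ve\zeta=\zeta$ outside $\cT$. For $f\in L^2(\Omega)$ and $v\in H^1(\Omega)$,
\begin{equation}\label{holes}
|(f,\zeta)_\ve-(f,P_\ve\zeta)|+|\cA_\ve(v,\zeta)-\cA(v,P_\ve\zeta)|\le C\big(a_\ve\|f\|+\|v\|_{H^1(\cT)}\big)\|\zeta\|_{H^1(\Omega^\ve)} .
\end{equation}
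\end{lemma}

\begin{proof}
Fix a linear extension from the planar annulus $B_2\setminus\overline B_1$ to the disc $B_2$ that is bounded in $L^2$ and $H^1$ and preserves constants. By Poincar\'e's inequality it controls the gradient by the gradient alone. Rescale it by $r$ and apply it to every disc in every cross-section. The resulting map $P_\ve$ commutes with $\partial_3$, so it has the stated bounds.

The differences in \eqref{holes} involve only integrals over $\cT$ and its base. By \eqref{t5}, the norms $\|P_\ve\zeta\|_{L^2(\cT)}$ and $\|\zeta\|_{L^2(\cT\cap\Omega^\ve)}$ are at most $Ca_\ve\|\zeta\|_{H^1(\Omega^\ve)}$. The gradient terms are bounded by the Cauchy--Schwarz inequality, and the base term by the trace inequality on vertical lines.
\end{proof}

Our barriers use a modification of $W$. Let $\Phi=0$ for $\rho\ge R$ and
\[
\Phi=\frac{\ve^2}{1-r^2/R^2}\int_{\max\{\rho,r\}}^R\Big(1-\frac{s^2}{R^2}\Big)\frac{ds}s\qquad\text{for }\rho<R .
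\]
Then $\Phi\ge0$, its maximum is attained for $\rho\le r$, and this maximum tends to $\lambda$. Moreover $\partial_\rho\Phi(r+)=-\ve^2/r$, $\partial_\rho\Phi(R)=0$, and $0\le\Delta\Phi\le48$ for $r<\rho<R$. Integration by parts gives
\begin{equation}\label{Phi}
\int_{\Omega^\ve}\nabla\Phi\cdot\nabla\zeta\,dx\ge2\pi\int\zeta\,d\mu_\ve-48\int_{\Omega^\ve}\zeta\,dx\qquad\text{for }0\le\zeta\in H^1(\Omega^\ve),
\end{equation}
since the surfaces $\{\rho=r,\ x_3>L\}$ contribute a non-negative term.

\begin{lemma}\label{l:apriori}
Problem \eqref{micro} has a unique weak solution, and with $K$ independent of $\ve$,
\[
0\le u_\ve\le K,\qquad \|u_\ve\|_{L^\infty(0,T;H^1(\Omega^\ve))}+\|\partial_tu_\ve\|\le C .
\]
\end{lemma}

\begin{proof}
Choose $K$ larger than $u_{\max}+\kappa g_-(\Phi+48T)$ for all small $\ve$. Extend $g|_{[0,K]}$ continuously to $\mathbb R$ by constants; we call this \emph{freezing} $g$. For the frozen problem, $0$ is a subsolution, and $u_{\max}+\kappa g_-(\Phi+48t)$ is a supersolution by \eqref{Phi}. Its solution therefore lies in $[0,K]$ and solves \eqref{micro}. Uniqueness follows because $K$ may be increased at will. The energy identity gives the remaining bounds, as $\cG$ is bounded on $[0,K]$.
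\end{proof}

By these lemmas, every sequence $\ve\to0$ has a subsequence along which $P_\ve u_\ve\to u_0$ weakly in $H^1((0,T)\times\Omega)$ and strongly in $C([0,T];L^2(\Omega))$. Since $|\cT|\to0$, also $\sup_t\|u_\ve-u_0\|_{L^2(\Omega^\ve)}\to0$. We may further assume that the images of $dt\,d\mu_\ve$ under $(t,x)\mapsto(t,x,u_\ve)$ converge weakly. Disintegrating their limit gives probability measures $\nu=\nu_{t,x}$ on $[0,K]$ such that
\[
\int_0^T\!\!\int\psi(t,x,u_\ve)\,d\mu_\ve\,dt\to\int_Q\av\psi\,dx\,dt,\qquad \av\psi:=\int\psi(t,x,\eta)\,d\nu_{t,x}(\eta),
\]
for all continuous $\psi$. We call $(u_0,\nu)$ a \emph{limit pair}. Smooth test functions in \eqref{weak} show that $u_0$ solves \eqref{macro} with
\[
q=\av g .
\]

\begin{lemma}\label{l:axial}
Along this subsequence, $\|\psi\,\partial_3(u_\ve-u_0)\|_{L^2((0,T)\times\Omega^\ve)}\to0$ for every $\psi=\psi(x_3)\in C_c^\infty(0,L)$.
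\end{lemma}

\begin{proof}
Let $v$, $f$ and $\gamma$ be the Fourier transforms in $x_3$ of $\psi u_\ve$, of $-\psi\partial_tu_\ve-2\psi'\partial_3u_\ve-\psi''u_\ve$, and of $-\kappa\psi g(u_\ve)$. By Lemma~\ref{l:apriori}, $\iint(\|f\|^2+\|\gamma\|_\hm^2)\,d\omega\,dt\le C$. For a.e.\ $(t,\omega)$,
\[
\int_{G\setminus\cD}(\nabla v\cdot\nabla\zeta+\omega^2v\zeta)=\int_{G\setminus\cD}f\zeta+2\pi\int\gamma\zeta\,d\hm\qquad\text{for }\zeta\in H^1(G\setminus\cD).
\]
We treat real and imaginary parts separately. For $|\omega|\ge1$ put $s=\max\{r,\min\{R,1/|\omega|\}\}$. Let $\gamma_0$ be the mean of $\gamma$ on each circle, and $X=\gamma_0\ve^2\ln^+(s/\rho)$. Either $X=0$ or $s\le1/|\omega|$, so $|\omega|\,\|X\|\le C\ve\|\gamma\|_\hm$. By \eqref{t3} with $s$ in place of $R$, the function $y=v-X$ satisfies
\[
\int(\nabla y\cdot\nabla\zeta+\omega^2y\zeta)=\int(f-\omega^2X)\zeta+2\pi\int(\gamma-\gamma_0)\zeta\,d\hm+2\pi\int\gamma_0\zeta^{(s)}\,d\hm .
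\]
In the second term on the right we may subtract a constant from $\zeta$ on each circle. The trace and Poincar\'e inequalities on $r<\rho<2r$ then bound it by $C\ve\|\gamma\|_\hm\|\nabla\zeta\|$. For the third term use \eqref{t1} and $\ve/s\le4+\ve|\omega|$. Thus the right-hand side is at most
\[
C(\ve+|\omega|^{-1})(\|f\|+\|\gamma\|_\hm)(\|\nabla\zeta\|+|\omega|\,\|\zeta\|).
\]
Taking $\zeta=y$ gives $|\omega|\,\|v\|\le C(\ve+|\omega|^{-1})(\|f\|+\|\gamma\|_\hm)$.

Consequently the frequencies $|\omega|\ge N$ contribute at most $C(\ve+1/N)$ to $\|\partial_3(\psi u_\ve)\|$. Their contribution to $\|\partial_3(\psi u_0)\|$ tends to zero as $N\to\infty$. The other frequencies contribute at most $CN\|u_\ve-u_0\|$ to the difference. Let $\ve\to0$ and then $N\to\infty$.
\end{proof}

\begin{theorem}\label{th:limit}
Under \eqref{hyp}, every limit pair satisfies, a.e.\ in $Q$,
\begin{equation}\label{supp}
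\operatorname{supp}\nu\subset[h^-(u_0),h^+(u_0)],\qquad\av F=u_0 .
\end{equation}
Hence $u_0$ solves \eqref{macro} with
\begin{equation}\label{incl}
g(h^+(u_0))\le q\le g(h^-(u_0)).
\end{equation}
If $\sigma>0$, the energy density $e=\av{\cG(\eta)+\frac12(u_0-\eta)g(\eta)}$ satisfies
\begin{equation}\label{law}
e\ge\av{\cE(u_0,\eta)},\qquad \partial_3e=q\,\partial_3u_0\quad\text{in the sense of distributions on }Q .
\end{equation}
\end{theorem}

\begin{proof}
If $\lambda=0$, then \eqref{t1} and \eqref{t2} give $\int_0^T\|u_\ve-u_0\|^2_{\mu_\ve}dt\to0$. So $\nu=\delta_{u_0}$, which is the assertion. Assume $\lambda>0$.

\emph{Step 1: the support of $\nu$.} The function $w=W/\ell$ equals $1$ on $\Gamma^\ve$, lies in $[0,1]$, is bounded in $H^1$, and tends to $0$ in $L^2$. Fix $k\in\mathbb R$ and $\varphi\in C_c^\infty(Q)$. Let $\tau(s)$ be either $\max\{s,0\}$ or $\min\{s,0\}$, and set
\[
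b=u_0+(k-u_0)w,\qquad y=\tau(u_\ve-b),\qquad\zeta=y\varphi^2 .
\]
All integrals in this step include time. On the support of $\varphi$, both $u_0$ and $\nabla u_0$ are bounded. Hence there $y\to0$ in $L^2$ and $\nabla y$ is bounded in $L^2$. By \eqref{t1}, $(y\varphi)^*\to0$ in $L^2(dt\,d\mu_\ve)$. Equation \eqref{weak} gives
\[
\int\nabla u_\ve\cdot\nabla\zeta=-2\pi\kappa\int g(u_\ve)\zeta\,d\mu_\ve+o(1).
\]
Next, $\nabla b=(1-w)\nabla u_0+(k-u_0)\nabla w$. The first part vanishes on $\Gamma^\ve$, so we may integrate it by parts. For the second we use \eqref{t3}. This yields
\begin{align*}
\int\nabla b\cdot\nabla\zeta&=\int\nabla w\cdot\nabla\big((k-u_0)\zeta\big)+\int\zeta\big(2\nabla w\cdot\nabla u_0-(1-w)\Delta u_0\big)\\
&=\frac{2\pi}\ell\int(k-u_0)\zeta\,d\mu_\ve+o(1).
\end{align*}
Finally, by \eqref{t2},
\[
\int\nabla(u_\ve-b)\cdot\nabla\zeta=\int|\nabla(y\varphi)|^2-\int y^2|\nabla\varphi|^2\ge\frac{2\pi}\ell\int y^2\varphi^2\,d\mu_\ve-o(1).
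\]
On $\Gamma^\ve$ we have $y=\tau(u_\ve-k)$ and $y^2=(u_\ve-k)y$. Combining the three relations and letting $\ve\to0$, we find
\begin{equation}\label{key}
\av{(F(\eta)-u_0)\,\tau(\eta-k)}\le0\qquad\text{a.e.\ in }Q .
\end{equation}
Outside one null set this holds for all rational $k$, hence for all real $k$. The choices $k=h^\pm(u_0)$ and \eqref{sign} give the statement on the support. Dividing by $|k|$ and letting $k\to\pm\infty$ gives $\av F=u_0$. Therefore $\sigma q=u_0-\av\eta$, and \eqref{incl} follows. Also, by \eqref{key} with $k=0$,
\[
2\sigma\big(e-\av{\cE(u_0,\eta)}\big)=\av{(u_0-\eta)(F-u_0)}=-\av{\eta\,(F-u_0)}\ge0 .
\]

\emph{Step 2: the conservation law.} Test \eqref{weak} with $u_\ve\varphi$, pass to the limit, and compare with \eqref{macro} tested with $u_0\varphi$. This gives, for all $\varphi\in C_c^\infty(Q)$,
\begin{equation}\label{defect}
\int_0^T\!\!\int_{\Omega^\ve}|\nabla u_\ve|^2\varphi\to\int_Q\big(|\nabla u_0|^2+2\pi\kappa\av{(u_0-\eta)g(\eta)}\big)\varphi .
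\end{equation}
For fixed $t$ and small $|s|$, the map $x\mapsto(\hat x,x_3+s\varphi(t,x))$ is a diffeomorphism of $\Omega^\ve$ and of $\Gamma^\ve$. Let $v_s$ be the composition of $u_\ve(t)$ with it. By \eqref{weak} and the convexity of $E_\ve+C_\ve\|\cdot\|^2$ for frozen $g$, for a.e.\ $t$,
\[
E_\ve(v_s)\ge E_\ve(v_0)-(\partial_tu_\ve,v_s-v_0)_\ve-C_\ve\|v_s-v_0\|^2 .
\]
Here $(v_s-v_0)/s\to\varphi\,\partial_3u_\ve$ in $L^2$, and a change of variables shows that $E_\ve(v_s)$ is differentiable in $s$. The two sides thus have the same derivative at $s=0$:
\[
\int_{\Omega^\ve}\Big(\partial_3u_\ve\,(\varphi\,\partial_tu_\ve+\nabla u_\ve\cdot\nabla\varphi)-\tfrac12|\nabla u_\ve|^2\partial_3\varphi\Big)=2\pi\kappa\int\cG(u_\ve)\,\partial_3\varphi\,d\mu_\ve .
\]
Integrate in time. Lemma~\ref{l:axial} and \eqref{defect} allow us to pass to the limit:
\[
\int_Q\Big(\partial_3u_0\,(\varphi\,\partial_tu_0+\nabla u_0\cdot\nabla\varphi)-\tfrac12|\nabla u_0|^2\partial_3\varphi\Big)=2\pi\kappa\int_Qe\,\partial_3\varphi .
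\]
The left-hand side equals $\int_Q(\partial_tu_0-\Delta u_0)\varphi\,\partial_3u_0=-2\pi\kappa\int_Qq\varphi\,\partial_3u_0$. This proves \eqref{law}.
\end{proof}

\begin{remark}
If $F$ is strictly increasing, \eqref{incl} reduces to \eqref{intro}. If $F'>0$, then $g\circ F^{-1}$ is locally Lipschitz, so the limit is unique and the whole family converges. This contains \cite[Theorems 4.4 and 4.5]{KKP}.

For $g\ge0$ the remaining scalings, $\lambda_\ve\to\infty$, give no sink. Indeed $0\le u_\ve\le u_{\max}$, the energy bound still holds, and $\|w\|_{H^1}\to0$, so testing \eqref{weak} with $w\varphi$ gives $q=0$.
\end{remark}

\section{Threshold for a closed equation and selection of branches}\label{s:hyst}

In this section $g\ge0$ and $\sigma>0$. Then $F(0)=0$, $h^+(s)\le s$ and $u_\ve\le u_{\max}$. Write $H^+(s)=g(h^+(s))=(s-h^+(s))/\sigma$. By \eqref{supp}, at a.e.\ point of $Q$,
\begin{equation}\label{dirac}
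q=H^+(u_0)\quad\text{if and only if}\quad\nu=\delta_{h^+(u_0)} .
\end{equation}

To handle uptake through the root surface, given $\delta>0$ choose $d\in(0,L)$ with $2\delta/d\ge\beta u_{\max}$, and put $\theta=\delta\big((1-x_3/d)^+\big)^2$. Both in $\Omega$ and in $\Omega^\ve$,
\begin{equation}\label{theta}
-\int\nabla\theta\cdot\nabla\zeta+\beta u_{\max}\int_{\{x_3=0\}}\zeta\le\frac{2\delta}{d^2}\int\zeta\qquad\text{for }\zeta\ge0 .
\end{equation}
For a limit pair let $m(t)=\inf_{t'\le t}\operatorname*{ess\,inf}_\Omega u_0(t')$. As $q$ is bounded, \eqref{theta} shows that $m(t')-\theta-C_\delta(t-t')$ is a subsolution of \eqref{macro} for $t\ge t'$. Hence the non-increasing function $m$ is continuous.

\begin{lemma}\label{l:persist}
If $k\ge0$ and $m(t_1)>F(k)$, then $u_\ve\ge k$ in $(0,t_1)\times\Omega^\ve$ for all small $\ve$ in the subsequence.
\end{lemma}

\begin{proof}
Let $c=m(t_1)$ and choose $k_1>k$ with $F(k_1)<c$. Then $p=(c-k_1)/\lambda$ satisfies $p>\kappa g(k_1)$. Choose $\delta>0$ such that $k_1-3\delta\ge k$ and $\kappa g\le p$ on $[k_1-3\delta,k_1+\delta]$. Put $b=c-p\Phi-\theta$. For small $\ve$ we have $b\ge k_1-2\delta$ in $\Omega^\ve$ and $b\le k_1+\delta$ on $\Gamma^\ve$. By \eqref{Phi} and \eqref{theta},
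\[
\cA_\ve(b,\zeta)+2\pi p\int\zeta\,d\mu_\ve\le C_1\int\zeta\quad\text{for }\zeta\ge0,\qquad C_1=48p+2\delta/d^2 .
\]
Define $\tilde g=\min\{g,p/\kappa\}$ below $k_1-3\delta$ and $\tilde g=g$ elsewhere. This function is locally Lipschitz. Let $\tilde u$ solve \eqref{micro} with $\tilde g$. Since $\tilde g\le g$, comparison gives $\tilde u\ge u_\ve$. Hence $y=b-\tilde u$ satisfies
\[
y^+(0)=0,\qquad y^+\le|u_0-u_\ve|\quad\text{for }t\le t_1 .
\]
At points of $\Gamma^\ve$ where $y>0$ we have $\kappa\tilde g(\tilde u)\le p$. Thus $(\partial_ty,\zeta)_\ve+\cA_\ve(y,\zeta)\le C_1\int\zeta$ for every $\zeta\ge0$ that vanishes where $y\le0$. Let $S_\ve$ be the sub-Markovian semigroup of the form $\cA_\ve$. Testing with the positive part of the difference of the two sides shows that
\begin{equation}\label{semi}
y(t)\le S_\ve(t-t')y^+(t')+C_1(t-t')\qquad\text{for }t'\le t .
\end{equation}

The Sobolev inequality holds uniformly in $\ve$, because
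\[
\|v\|_{L^6(\Omega^\ve)}\le\|P_\ve v\|_{L^6(\Omega)}+\|v\|_{L^6(G\times(L,M))}\le C\|v\|_{H^1(\Omega^\ve)} .
\]
It implies $\|S_\ve(t)\|_{L^2\to L^\infty}\le Ct^{-3/4}$ for $0<t\le1$, see \cite[Section 2.4]{Davies}. Let $t_0=\min\{1,\delta/(2C_1)\}$ and take $t'=(t-t_0)^+$ in \eqref{semi}. For $t\le t_1$ and small $\ve$,
\[
y(t)\le Ct_0^{-3/4}\sup_{[0,T]}\|u_\ve-u_0\|+\delta/2\le\delta .
\]
So $\tilde u\ge k_1-3\delta\ge k$ up to time $t_1$. In this range $\tilde g=g$, and uniqueness gives $\tilde u=u_\ve$.
\end{proof}

\begin{theorem}\label{th:threshold}
Assume \eqref{hyp}, $g\ge0$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] If $F$ is non-decreasing, every limit $u_0$ solves \eqref{macro} with $q=H^+(u_0)$.
\item[(ii)] Otherwise, for every Borel function $H:[0,\infty)\to\mathbb R$ there is a smooth datum $\uin=\uin(x_3)\ge0$ for which no limit $u_0$ solves \eqref{macro} with $q=H(u_0)$.
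\end{enumerate}
\end{theorem}

\begin{proof}
We use the chain rule for Lipschitz functions of a Sobolev function, and the fact that the gradient of a Sobolev function vanishes a.e.\ on the preimage of a null set. If $N\subset[0,\infty)$ is null, then $\partial_tu_0$, $\nabla u_0$, and hence $\Delta u_0$, vanish a.e.\ on $\{u_0\in N\}\cap Q$. There $q=0$, and \eqref{incl} with $g\ge0$ forces $H^+(u_0)=0$. Thus
\begin{equation}\label{null}
q=H^+(u_0)\quad\text{a.e.\ on }\{u_0\in N\}\cap Q\quad\text{whenever }|N|=0 .
\end{equation}
If $F$ is non-decreasing, then $N=\{h^-<h^+\}$ is countable, and (i) follows from \eqref{incl} and \eqref{null}.

To prove (ii), suppose that for each smooth datum $\uin(x_3)\ge0$ some limit has $q=H(u_0)$. Let $N=\{H\ne H^+\}$.

\emph{Step 1: $|N|=0$.} Let $c>0$ be a regular value of $F$ and take $\uin\equiv c$. By \eqref{sign}, there is $k<h^+(c)$ with $F'>0$ on $[k,h^+(c)]$. By continuity of $m$, there is $t_1>0$ with $m(t_1)>F(k)$. On $Q_1=(0,t_1)\times\Omega_L$, Lemma~\ref{l:persist} and $u_0\le c$ give
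\[
\operatorname{supp}\nu\subset[k,h^+(u_0)]\subset[k,h^+(c)].
\]
Since $\av F=F(h^+(u_0))$, it follows that $\nu=\delta_{h^+(u_0)}$. Hence $u_0\notin N$ a.e.\ in $Q_1$.

If $u_0\equiv c$ in $Q_1$, then $c\notin N$. Otherwise $c':=\operatorname{ess\,inf}_{Q_1}u_0<c=\operatorname{ess\,sup}_{Q_1}u_0$. The function $\int_0^{u_0}\chi_N$ has zero space-time gradient in $Q_1$, so it is constant, and $|N\cap(c',c)|=0$. Thus no positive regular value in $N$ is a density point of $N$. The theorems of Sard and Lebesgue give $|N|=0$.

\emph{Step 2: the upper branch contradicts the conservation law.} Let $F_*(\eta)=\min_{[\eta,\infty)}F$. Then $F_*(\eta)\le s$ if and only if $\eta\le h^+(s)$. Splitting the rectangle $[0,h^+(s)]\times[0,s]$ along the graph of $F_*$ gives $s\,h^+(s)=\int_0^{h^+(s)}F_*+\int_0^sh^+$. Since $\sigma\cE(s,\eta)=\int_0^\eta F-s\eta+s^2/2$, we obtain
\[
\cE(s,h^+(s))=\int_0^sH^++J(s),\qquad J(s)=\frac1\sigma\int_0^{h^+(s)}(F-F_*) .
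\]
The function $J$ is non-decreasing, and $0\le J(s)\le Cs$ on bounded intervals. As $F\ne F_*$, there is $s_0$ with $J(s_0)>0$.

Choose a smooth $\uin(x_3)\ge0$ equal to $0$ on $(0,L/3)$ and to $s_0+1$ on $(2L/3,L)$, and a limit with $q=H(u_0)$. By Step~1, \eqref{null} and \eqref{dirac}, we have $\nu=\delta_{h^+(u_0)}$ a.e.\ in $Q$. Hence $e=\int_0^{u_0}H^++J(u_0)$, and \eqref{law} becomes $\partial_3J(u_0)=0$. For a.e.\ $t$, therefore,
\[
\int_{G\times(0,L/3)}J(u_0(t))\,dx=\int_{G\times(2L/3,L)}J(u_0(t))\,dx .
\]
As $t\to0$, $u_0(t)\to\uin$ in $L^2$. The left-hand side tends to $0$, while the lower limit of the right-hand side is at least $J(s_0)|G|L/3$. This is a contradiction.
\end{proof}

We now describe the limit beyond the threshold in the simplest case. Call $F$ \emph{S-shaped} if there are $0<\eta_1<\eta_2$ such that $F'<0$ on $(\eta_1,\eta_2)$ and $F'>0$ outside $[\eta_1,\eta_2]$. The fold levels are $s_1=F(\eta_2)<s_2=F(\eta_1)$. On $[s_1,s_2]$ the function
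\[
\sigma\big(\cE(s,h^+(s))-\cE(s,h^-(s))\big)=\int_{h^-(s)}^{h^+(s)}(F(\eta)-s)\,d\eta
\]
decreases strictly from a positive to a negative value. Its zero $s_*$ is the \emph{Maxwell level}. The unique minimizer of $\cE(s,\cdot)$ is $h^-(s)$ for $s<s_*$ and $h^+(s)$ for $s>s_*$.

\begin{theorem}\label{th:S}
Assume \eqref{hyp} and $g\ge0$, and let $F$ be S-shaped.
\begin{enumerate}
\item[(i)] If $\operatorname{ess\,inf}\uin>s_1$, then $q=g(h^+(u_0))$ until $m(t)$ first reaches $s_1$. Up to that time the whole family $u_\ve$ converges.
\item[(ii)] For every limit pair, a.e.\ $(t,\hat x)$, and every open interval $I\subset(0,L)$, the following hold for $u_0(t,\hat x,\cdot)$. If $u_0<s_*$ on $I$ and $\inf_Iu_0<s_1$, then $q=g(h^-(u_0))$ a.e.\ on $I$. If $u_0>s_*$ on $I$ and $\sup_Iu_0>s_2$, then $q=g(h^+(u_0))$ a.e.\ on $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) While $m(t)>s_1$, Lemma~\ref{l:persist} with $k=\eta_2$ confines $\nu$ to an interval on which $F$ is strictly increasing. Then \eqref{supp} gives $\nu=\delta_{h^+(u_0)}$. Since $H^+$ is locally Lipschitz on $(s_1,\infty)$, any two limits agree as long as both have $m>s_1$. By continuity they reach $s_1$ at the same time.

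(ii) We prove the first statement; the second follows by reversing the inequalities. Write $h=h^-(u_0)$ and $y=e-\cE(u_0,h)$. By \eqref{law}, on a.e.\ vertical line $y$ is locally absolutely continuous in $I$, with
\[
y\ge\av{\cE(u_0,\eta)-\cE(u_0,h)}\ge0,\qquad \sigma\,\partial_3y=-\av{\eta-h}\,\partial_3u_0 .
\]
On a compact subinterval of $I$, $u_0$ stays a fixed distance below $s_*$. There are then $c,\delta>0$ such that $F'\ge c$ on $[h,h+\delta]$, and $\cE(u_0,\eta)-\cE(u_0,h)\ge c$ for $\eta>h+\delta$. Let $\alpha$ be the $\nu$-measure of $(h+\delta,\infty)$. Then $c\alpha\le y$. Since $\eta\ge h$ on the support of $\nu$,
\[
0=\av{F-u_0}\ge c\av{\eta-h}-C\alpha .
\]
Hence $0\le\av{\eta-h}\le Cy$ and $|\partial_3y|\le Cy\,|\partial_3u_0|$. On the nonempty open set where $u_0<s_1$ the root is unique, so $y=0$. Gronwall's inequality gives $y=0$ on $I$, and therefore $\nu=\delta_h$.
\end{proof}

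For $g(\eta)=\eta/(1+\eta)^2$ we have $\min g'=g'(2)=-1/27$. A closed equation thus exists exactly when $\kappa\lambda\le27$. For larger values $F$ is S-shaped.

\section{Error estimates}\label{s:err}

In this section $g$ may change sign. We assume \eqref{hyp} and
\begin{equation}\label{sub}
1+\sigma g'>0\quad\text{on }[0,\infty).
\end{equation}
This holds for non-decreasing $g$, and for every $g$ if $\lambda=0$. Let $u_0$ be the unique limit. On all of $(0,T)\times\Omega$ put $h=F^{-1}(u_0)$ and $q=g(h)$, so that $u_0=h+\sigma q$. The maximum principle gives
\begin{equation}\label{bounds}
0\le u_0\le u_{\max}+2\pi\kappa g_-T,\qquad 0\le h\le u_0+\sigma g_- .
\end{equation}
We enlarge $K$ beyond these bounds and freeze $g$ outside $[0,K]$. Then $g$ is Lipschitz on $\mathbb R$, and $g'\ge-m_0$ for some $m_0\ge0$ with $\sigma m_0<1$. By \eqref{reg}, $h$ and $q$ lie in $L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;L^2(\Omega))$.

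In weak formulations, $O(\delta)$ denotes a linear functional of $\zeta$ with norm at most $C\delta$ in $L^2(0,T;H^1(\Omega^\ve)')$. We shall use the rescaled interior $H^2$ estimate on planar discs in the form
\begin{equation}\label{int}
\|y\|_{L^\infty(B_{s/2})}+s^{1/2}\|\nabla y\|_{L^4(B_{s/2})}\le C\big(s^{-1}\|y\|_{L^2(B_s)}+s\|\Delta y\|_{L^2(B_s)}\big).
\end{equation}

\begin{lemma}\label{l:tubes}
We have $\|u_0\|_{L^2(0,T;H^1(\cT))}\le Ca_\ve$, where $C$ depends on $u_0$ only through the norms in \eqref{reg}.
\end{lemma}

\begin{proof}
For $u_0$ and $\partial_3u_0$ apply \eqref{t5}. For $\nabla_{\hat x}u_0$, write $u_0=v_1+v_2$ in each cross-section, where $v_1$ solves $\Delta v_1=\chi_G\Delta_{\hat x}u_0$ in a fixed disc containing $G$, with zero boundary values. Then $\|v_1\|_{H^2}\le C\|\Delta_{\hat x}u_0\|$, and \eqref{t5} applies to $\nabla v_1$. Since $v_2$ is harmonic, $|\nabla v_2|^2$ is subharmonic, and $\|\nabla v_2\|_{L^2(\cD)}\le(r/R)\|\nabla v_2\|_{L^2(G)}$.
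\end{proof}

\begin{lemma}[Stability]\label{l:stab}
Suppose that $U\in H^1((0,T)\times\Omega^\ve)$ and $f\in L^2(dt\,d\mu_\ve)$ satisfy
\begin{gather}
(\partial_tU,\zeta)_\ve+\cA_\ve(U,\zeta)+2\pi\kappa\int f\zeta\,d\mu_\ve=O(\delta),\label{res}\\
\|g(U)-f\|_{L^2(dt\,d\mu_\ve)}+\|U(0)-\uin\|\le C\delta .\label{mis}
\end{gather}
Then $\|u_\ve-U\|_{L^\infty(0,T;L^2(\Omega^\ve))}+\|u_\ve-U\|_{L^2(0,T;H^1(\Omega^\ve))}\le C\delta$.
\end{lemma}

\begin{proof}
By \eqref{mis} and Lemma~\ref{l:trace}, we may replace $f$ by $g(U)$ in \eqref{res}. Subtract the result from \eqref{weak} and test with $y=u_\ve-U$. For any $\alpha>0$, estimates \eqref{t1} and \eqref{t2} give
\begin{align*}
-2\pi\kappa\int(g(u_\ve)-g(U))y\,d\mu_\ve&\le2\pi\kappa m_0\|y\|_{\mu_\ve}^2\\
&\le\big((1+\alpha)\kappa m_0\ell+C_\alpha\ve^2\big)\|\nabla y\|^2+C_\alpha\|y\|^2 .
\end{align*}
Since $\kappa m_0\ell\to\sigma m_0<1$, the gradient term is absorbed for small $\alpha$ and $\ve$. Young's and Gronwall's inequalities finish the proof.
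\end{proof}

Let $\vartheta(x_3)$ equal $1$ for $x_3\le L$, vanish for $x_3\ge L+\ve^2$, and be linear in between. Define the corrector $Z_\ve=\kappa\,\bar q\,W\vartheta$.

\begin{theorem}\label{th:first}
Under \eqref{hyp} and \eqref{sub},
\[
\|u_\ve-u_0\|_{L^\infty(0,T;L^2(\Omega^\ve))}+\|u_\ve-u_0+Z_\ve\|_{L^2(0,T;H^1(\Omega^\ve))}\le C\big(\ve+a_\ve+|\lambda_\ve-\lambda|\big).
\]
In both scalings of \cite{KKP} the right-hand side is $O(\ve)$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{l:stab} to $U=u_0-Z_\ve$ and $f=\bar q$. By \eqref{macro}, \eqref{holes} and Lemma~\ref{l:tubes},
\[
(\partial_tu_0,\zeta)_\ve+\cA_\ve(u_0,\zeta)=-2\pi\kappa\int_{\Omega_L}q\,P_\ve\zeta+O(a_\ve).
\]
The set $G\setminus G_\ve$ lies, up to a null set, within distance $2\ve$ of the Lipschitz boundary $\partial G$. Hence $\|v\|_{L^1(G\setminus G_\ve)}\le C\ve\|v\|_{H^1(G)}$, and this strip contributes $O(\ve)$ to the integral. On $G_\ve$ we use \eqref{t4} to replace $P_\ve\zeta$ by its cell average. Then $q$ may be replaced by $\bar q$, and a second use of \eqref{t4} gives
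\[
\int_{\Omega_L}q\,P_\ve\zeta=\int\bar q\,\zeta^*\,d\mu_\ve+O(\ve).
\]

By \eqref{W}, the $L^2$ norms of $Z_\ve(t)$ and of its trace on $\{x_3=0\}$ are $O(\ve^2)$ uniformly in $t$, and $\|\partial_tZ_\ve\|\le C\ve^2$. As $q$ is bounded and $\|\vartheta'\|=1/\ve$, we also have $\|\partial_3Z_\ve\|\le C\ve$ and $\|\nabla_{\hat x}Z_\ve\|_{L^2(\{x_3>L\})}\le C\ve$. Thus \eqref{t3} yields
\[
(\partial_tZ_\ve,\zeta)_\ve+\cA_\ve(Z_\ve,\zeta)=2\pi\kappa\int\bar q\,(\zeta-\zeta^*)\,d\mu_\ve+O(\ve).
\]
Subtracting, we obtain \eqref{res} with $\delta=\ve+a_\ve$.

On $\Gamma^\ve$ we have $U-\bar h=u_0-\bar u_0+\kappa(\lambda-\ell)\bar q$. Estimate \eqref{int} with $s=\ve/2$, together with \eqref{t4}, gives
\[
\|u_0-\bar u_0\|_\hm\le C\big(\ve\|\nabla_{\hat x}u_0\|+\ve^2\|\Delta_{\hat x}u_0\|\big).
\]
Also $\|g(\bar h)-\bar q\|_\hm\le C\|h-\bar h\|_{L^2(G_\ve)}\le C\ve\|\nabla_{\hat x}h\|$. This proves \eqref{mis} with $\delta=\ve+|\lambda_\ve-\lambda|$.
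\end{proof}

To reach second order we must resolve the layer at the tips. We do so by solving a planar problem for each axial frequency.

\begin{lemma}\label{l:planar}
Let $G$ be convex, $a_\ve\le\ve^6$ and $1\le\omega\le\ve^{-4}$. Let $f$ equal a constant $f_\xi$ on each cell $Y_\xi$ and vanish elsewhere. Let $z\in H^1(G)$ solve
\[
\int_G(\nabla z\cdot\nabla v+\omega^2zv)=2\pi\int fv\,d\hm-2\pi\int_Gfv\qquad\text{for all }v\in H^1(G).
\]
Then
\begin{gather*}
\|z\|+\|\nabla z\|_{L^2(\cD)}+\omega\|z\|_{L^2(\cD)}\le C\ve^2\|f\|,\\
\|z-\lambda_\ve f\|_\hm\le C\ve^2(1+\ln\omega)\|f\| .
\end{gather*}
\end{lemma}

\begin{proof}
Put $s=\min\{R,1/\omega\}$, so that $s\ge\ve^4\ge2r$. Let $v$ solve the Neumann problem $-\Delta v+\omega^2v=z$. On a convex domain $\|\nabla^2v\|\le C\|\Delta v\|$, see \cite[Section 3.2]{Grisvard}. Hence $\omega^2\|v\|+\|\nabla^2v\|\le C\|z\|$. We have
\[
\|z\|^2=2\pi\ve^2\sum_\xi f_\xi\,d_\xi,
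\]
where $d_\xi$ is the mean of $v$ over the circle in $Y_\xi$ minus its mean over $Y_\xi$. The Sobolev inequality on squares of side $s$ gives $|d_\xi|\le C(s^{-1}\|v\|_{L^2(Y_\xi)}+s\|\nabla^2v\|_{L^2(Y_\xi)})$. Since $d_\xi$ vanishes for affine $v$, also $|d_\xi|\le C\ve\|\nabla^2v\|_{L^2(Y_\xi)}$. Use the first bound if $s=1/\omega$ and the second if $s=R$. In both cases
\[
\|z\|\le C\ve s\|f\| .
\]

In the disc $\{\rho<s\}$ of $Y_\xi$, the function $y=z-f_\xi\ve^2\ln(s/\max\{\rho,r\})$ satisfies $\Delta y=\omega^2z+2\pi f_\xi$. The right-hand side of \eqref{int} is therefore at most $Cb_\xi$, where
\[
b_\xi=s^{-1}\|z\|_{L^2(Y_\xi)}+\ve^2|f_\xi|,\qquad\sum_\xi b_\xi^2\le C\ve^2\|f\|^2 .
\]
For $\rho\le r$ we have $z=y+f_\xi\big(\lambda_\ve-\ve^2\ln(\ve/s)\big)$. This gives the estimate on $\partial\cD$. It also gives $\|z\|_{L^2(\cD)}\le Ca_\ve\|f\|$ and, by H\"older's inequality, $\|\nabla z\|_{L^2(\cD)}\le C(r/s)^{1/2}\ve\|f\|$. It remains to note that $\omega a_\ve\le\ve^2$ and $r/s\le\ve^3$.
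\end{proof}

Let $u_0^\ve$ solve the same problem as $u_0$, with $\sigma$ replaced by $\kappa\lambda_\ve$ and with the sink restricted to $G_\ve\times(0,L)$. It is well defined for small $\ve$, since $\kappa\lambda_\ve m_0\to\sigma m_0<1$. It satisfies the analogues of \eqref{reg} and \eqref{bounds} uniformly in $\ve$. If the cells tile $G$ and $\lambda_\ve=\lambda$, then $u_0^\ve=u_0$.

\begin{theorem}\label{th:second}
Assume \eqref{hyp} and \eqref{sub}. Let $G$ be convex, $g'$ locally Lipschitz, and $a_\ve\le\ve^6$. Then
\[
\|u_\ve-u_0^\ve\|_{L^\infty(0,T;L^2(\Omega^\ve))}\le C\ve^2 .
\]
The condition on $a_\ve$ holds for small $\ve$ whenever $\lambda>0$, and in both scalings of \cite{KKP}.
\end{theorem}

\begin{proof}
In this proof write $u=u_0^\ve=h+\kappa\lambda_\ve q$, with $q=g(h)$. By convexity and \eqref{reg}, $\|\nabla^2_{\hat x}u\|\le C$.

\emph{Step 1: the corrector.} Expand $f=\bar q\,\chi_{\{x_3<L\}}=\sum_jf_j(t,\hat x)\phi_j(x_3)$, and put $\omega_j=(1+k_j^2)^{1/2}$. One integration by parts on $(0,L)$ gives
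\[
\|f_j(t)\|\le C\omega_j^{-1}\|q(t)\|_{H^1(\Omega)}\le C\omega_j^{-1}.
\]
Let $f^\flat$ be the part of the series with $\omega_j\le\ve^{-4}$. Then $\|f-f^\flat\|\le C\ve^2$ for each $t$. The same bound holds for the measure $\tilde\mu_\ve=\hm\otimes dx_3$ on $\partial\cD\times(0,M)$, since both functions are constant on cells.

Let $z_j$ be given by Lemma~\ref{l:planar} for $f_j$ and $\omega_j$, and set $Z=\kappa\sum_{\omega_j\le\ve^{-4}}z_j\phi_j$. Then
\[
\cA(Z,v)+(Z,v)=2\pi\kappa\int f^\flat v\,(d\tilde\mu_\ve-dx)\qquad\text{for }v\in H^1(\Omega).
\]
We apply the lemma to $f_j$ and to $\partial_tf_j$, and sum over $j$. Here we use $\|\partial_3Z\|^2_{L^2(\cT)}\le\kappa^2\sum_jk_j^2\|z_j\|^2_{L^2(\cD)}$ and $\sum_j(1+\ln\omega_j)^2\omega_j^{-2}<\infty$. The result is
\begin{equation}\label{Z}
\sup_t\big(\|Z\|+\|Z\|_{H^1(\cT)}+\|Z-\kappa\lambda_\ve\bar q\|_{\mu_\ve}\big)+\|\partial_tZ\|\le C\ve^2 .
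\end{equation}

\emph{Step 2: the residual.} For $U=u-Z$ and $v\in H^1(\Omega)$,
\begin{align*}
(\partial_tU,v)+\cA(U,v)+2\pi\kappa\int\bar qv\,d\mu_\ve
={}&(Z-\partial_tZ,v)+2\pi\kappa\int(f-f^\flat)v\,(d\tilde\mu_\ve-dx)\\
&+2\pi\kappa\int_{G_\ve\times(0,L)}(\bar q-q)(v-\bar v)\,dx .
\end{align*}
Take $v=P_\ve\zeta$. The first two terms on the right are $O(\ve^2)$ by Step~1 and Lemma~\ref{l:trace}. So is the last, by \eqref{t4} applied to both factors. Now \eqref{holes}, Lemma~\ref{l:tubes} and \eqref{Z} give \eqref{res} with $\delta=\ve^2$.

\emph{Step 3: the boundary condition.} On a cell, $u$ differs from $\bar u+\overline{\nabla_{\hat x}u}\cdot(\hat x-\ve\xi)$ by at most $C\ve\|\nabla_{\hat x}^2u\|_{L^2(Y_\xi)}$ in the maximum norm. Hence
\[
\|u-\bar u\|_\hm\le C\big(r\|\nabla_{\hat x}u\|+\ve^2\|\nabla_{\hat x}^2u\|\big).
\]
With \eqref{Z} this gives $\|U-\bar h\|_{L^2(dt\,d\mu_\ve)}\le C\ve^2$. Next, Taylor's formula about $\bar h$ gives $|\bar q-g(\bar h)|\le C\,\overline{|h-\bar h|^2}$, because the linear term has zero average. By the Poincar\'e and Gagliardo--Nirenberg inequalities,
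\[
\|\bar q-g(\bar h)\|_\hm\le C\ve^2\|\nabla_{\hat x}u\|^2_{L^4(G)}\le C\ve^2\|u\|_{L^\infty(G)}\|u\|_{H^2(G)} .
\]
The right-hand side is square integrable in $(t,x_3)$, so \eqref{mis} holds with $\delta=\ve^2$. Lemma~\ref{l:stab} and \eqref{Z} complete the proof.
\end{proof}

\begin{proposition}[Optimality]\label{pr:sharp}
Assume \eqref{hyp} and \eqref{sub}.
\begin{enumerate}
\item[(i)] If $q$ does not vanish identically in $Q$, then for small $\ve$
\[
\|u_\ve-u_0\|_{L^2((0,T)\times\Omega^\ve)}\ge c\ve^2,\qquad\|u_\ve-u_0+Z_\ve\|_{L^2(0,T;H^1(\Omega^\ve))}\ge c\ve .
\]
\item[(ii)] Let $G=Y$, $g(\eta)=\eta$, $\beta=0$, $\uin=1$, $\lambda_\ve=\lambda>0$ and $\ve=1/n$. Then $\|u_\ve-u_0\|_{L^\infty(0,T;L^2(\Omega^\ve))}$ has exact order $\ve^2$ for odd $n$ and exact order $\ve$ for even $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $\varphi\in C_c^\infty(Q)$ with $\int_Qq\varphi\ne0$. Choose $\psi\in C_c^\infty(Y\setminus\overline B_{1/4})$ with integral one, extend it periodically, and let $\zeta=\varphi\,\psi(\hat x/\ve)$. Since $\zeta$ vanishes near the hairs,
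\[
-\int(u_\ve-u_0)(\partial_t\zeta+\Delta\zeta)=2\pi\kappa\int_Qq\zeta\to2\pi\kappa\int_Qq\varphi\ne0 .
\]
The first bound follows from $\|\partial_t\zeta+\Delta\zeta\|\le C\ve^{-2}$. For the second, note that $Z_\ve=0$ on the support of $\zeta$, integrate by parts once, and use $\|\partial_t\zeta\|+\|\nabla\zeta\|\le C/\ve$.

(ii) For odd $n$ the cells tile $G$, and Theorem~\ref{th:second} and (i) apply. For even $n$ we have $|G\setminus G_\ve|\ge\ve$. Put $V=2\pi\kappa/(1+\sigma)$. Comparison gives $u_0\ge\exp(-Vt)$ and $y=u_0^\ve-u_0\ge0$. Testing the two equations with $1$ yields
\[
\frac d{dt}\int_\Omega y\ge-V\int_\Omega y+VL\ve\exp(-Vt).
\]
Hence $\|y(T)\|_{L^1(\Omega)}\ge c\ve$. The hairs have volume $O(a_\ve^2)$, so Theorem~\ref{th:second} gives $\|(u_\ve-u_0)(T)\|_{L^2(\Omega^\ve)}\ge c\ve$. The upper bound is Theorem~\ref{th:first}.
\end{proof}

\section{Discussion}\label{s:disc}

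The existence of an effective uptake law is decided by the monotonicity of $F$, which combines the kinetics with the diffusive resistance $\lambda$ of the depletion zone. Where $F'>0$, the equation of \cite{KKP} is accurate to first order. For convex $G$ and smooth $g$, the first-order error comes only from the hairless strip along $\partial G$ and from replacing $\lambda_\ve$ by its limit. Correcting these two features leaves an error of order $\ve^2$.

Beyond the threshold, the same concentration $u_0\in(s_1,s_*)$ can produce two different uptake rates. The smaller one applies while the concentration has remained above $s_1$ everywhere. The larger one applies as soon as the point is joined, along a segment of a hair on which $u_0<s_*$, to a point where $u_0<s_1$. The sink thus depends on the history and on distant parts of the same hair.

We have not obtained a complete evolution law in this regime. After the first fold time, Theorem~\ref{th:S} determines the sink only on the segments in part (ii), and elsewhere we have only the constraints of Theorem~\ref{th:limit}. In particular, we do not know whether the tips can trigger a change of branch. Nor do we claim uniqueness of the limit in the borderline case where $F$ is non-decreasing and $F'$ has a zero.

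\end{document}
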